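\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\fdnorm}[1]{\norm{#1}_{\mathrm{fd}}}
\newcommand{\cstar}{\mbox{$C^*$}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\BBB}{{\mathbb B}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\myA}{A_{\epsilon}}
\newcommand{\myB}{B_{\epsilon}}

\begin{document}
\title[Weighted shifts and the soft torus]{Weighted shifts and finite
dimensional representations of the soft torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eilers and Exel proved that the soft tori are residually finite
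dimensional. We give a short proof, based on a formula which turns
any three unitaries $x,y,z$ into two unitaries whose commutator has
norm exactly $\norm{x-y}$. The only other ingredients are the spectral
theorem and one test vector.
\end{abstract}
\maketitle

\section{Introduction}

A \cstar-algebra is \emph{residually finite dimensional}, or
\emph{RFD}, when its finite dimensional representations separate its
points. For an algebra given by generators and relations, this means
that the norm of any polynomial in the generators can be computed from
matrices satisfying the relations. The model result is Choi's theorem
\cite{choi} that the full group \cstar-algebra $C^*(\FF_2)$ is RFD.

The \emph{soft torus} $\myA$, introduced by Exel in \cite{exel1}, is
the universal unital \cstar-algebra on two unitaries $u,v$ such that
\[
\norm{uv-vu}\leq\epsilon .
\]
As $\epsilon$ runs from $0$ to $2$, these algebras form a continuous
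field joining $C(\TT^2)$ to $C^*(\FF_2)$, see \cite{exel2}.

Eilers and Exel showed in \cite{ee} that $\myA$ is RFD. They write it
as a crossed product $\myB\rtimes\ZZ$, find a second presentation of
the infinitely generated algebra $\myB$, and prove by unitary dilation
that $\myB$ is RFD. They then make its representations periodic using
paths of unitaries, and return to $\myA$ through a faithful
conditional expectation and the representation theory of
$\mathbf{M}_n\rtimes\ZZ$.

The shortest proof we know of in the literature is due to Enders and
Shulman \cite[Theorem 6.1]{es}. From a faithful representation $f$
they construct a family of representations $f_t$, $t<1$, converging to
a direct sum $f\oplus g$ \cite[Construction 5.2]{es}. They prove a
lifting lemma for the $f_t$ \cite[Lemma 5.3]{es}, and apply it to the
surjection onto $\BBB(\HHH)$ from the algebra of $*$-strongly
convergent sequences of matrices. Their method also shows that $\myA$
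has the lifting property, which we do not address. Lifting theorems
had earlier been used by Loring and Shulman to prove that the soft
cylinder is RFD \cite[Theorem 6.2]{ls}.

In this note we simply write down the representations. We need no
auxiliary \cstar-algebra, dilation, deformation or lifting lemma.
The commutator norm is given by an identity, so there is no error in
the relation to estimate or repair, and one argument covers all
$\epsilon\geq0$. No result of the papers just mentioned is used.

\section{Methods}

The relation defining $\myA$ says that $x=u$ is within $\epsilon$ of
$y=vuv^*$. Two nearby unitaries are easily approximated by two nearby
unitary matrices. The difficulty is to keep them conjugate to each
other while doing so. We avoid it by replacing each unitary with a
weighted shift whose conjugacy class does not depend on that unitary.

Let $\HHH$ be a Hilbert space and $N$ a positive integer. For a
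unitary $x$ on $\HHH$, let $S(x)$ be the cyclic shift on $\HHH^{2N}$
with $N$ weights $x$ followed by $N$ weights $x^*$:
\[
S(x)(\eta_1,\dots,\eta_{2N})=
(x\eta_{2N},x\eta_1,\dots,x\eta_{N-1},\,
x^*\eta_N,\dots,x^*\eta_{2N-1}).
\]
We collect the partial products of the weights in the unitary
\[
D(x)=\diag(x,x^2,\dots,x^N,\,x^{N-1},\dots,x,1).
\]
The \emph{pair associated with} a triple $(x,y,z)$ of unitaries on
$\HHH$ consists of the unitaries
\begin{equation}\label{pair}
U=S(x),\qquad V=D(y)\,\diag(z,\dots,z)\,D(x)^* .
\end{equation}
Our plan is to apply \eqref{pair} to finite dimensional approximations
of the triple $(u,vuv^*,v)$.

The contribution of this note is the use of \eqref{pair}; the devices
around it are familiar. Compressing to finite dimensions and taking
strong limits is Choi's method \cite{choi}. Cyclic shifts produce the
almost commuting matrices of Voiculescu \cite{voi}, and appear in
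block form in \cite{ee}. Logarithms are used to control the distance
between unitaries in \cite{exel2} and \cite{ee}, and to approximate a
single unitary by matrices in \cite{es}. Removing the weights from a
shift by a diagonal unitary is classical, and our test vector is the
usual F\o lner vector for $\ZZ$.

\section{Representations of $\myA$ from triples of unitaries}

We first show that \eqref{pair} defines a representation of $\myA$
whenever $\norm{x-y}\leq\epsilon$. No condition on $z$ is needed.

\begin{lemma}\label{identity}
The pair associated with any triple $(x,y,z)$ of unitaries satisfies
\[
\norm{UV-VU}=\norm{x-y}.
\]
\end{lemma}
\begin{proof}
Read cyclically, each of the first $N$ diagonal entries of $D(x)$ is
$x$ times its predecessor, and each of the last $N$ is $x^*$ times its
predecessor. Hence
\[
S(x)=D(x)S(1)D(x)^*,
\]
and likewise for $y$. Since $\diag(z,\dots,z)$ commutes with $S(1)$,
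it follows that $VUV^*=S(y)$. Now $S(x)-S(y)$ is a cyclic shift with
weights $x-y$ and $(x-y)^*$, so
\[
\norm{UV-VU}=\norm{U-VUV^*}=\norm{S(x)-S(y)}=\norm{x-y}.\qedhere
\]
\end{proof}

To compare with \cite{ee}, conjugate the pair by $D(x)^*$. Then $U$
becomes the plain shift, and $V$ becomes diagonal with entries
$x^{-j}y^jz$, where $j$ climbs to $N$ and comes back down. This is a
periodic chain of nearby unitaries, like the one constructed there,
but here the whole chain is given by words in three unitaries.

Next we show that little is lost in passing from $(u,v)$ to the pair
associated with $(u,vuv^*,v)$. By a \emph{polynomial of degree at most
$d$} we mean a linear combination of words of length at most $d$ in
two noncommuting variables and their adjoints.

\begin{propo}\label{recover}
Let $u,v$ be unitaries on $\HHH$, and let $(U,V)$ be the pair
associated with $(u,vuv^*,v)$. If $p$ is a polynomial of degree at
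most $d$ and $N>2d$, then
\[
\norm{p(U,V)}\geq\sqrt{1-2d/N}\,\norm{p(u,v)}.
\]
\end{propo}
\begin{proof}
Since $(vuv^*)^jvu^{-j}=v$ for all $j$, we have $V=\diag(v,\dots,v)$.
Also, for every $\zeta\in\HHH^{2N}$,
\[
(U\zeta)_k=u\zeta_{k-1},\qquad (U^*\zeta)_k=u^*\zeta_{k+1}
\qquad(1<k<N).
\]
Given a unit vector $\xi\in\HHH$, put
$\eta=(\xi,\dots,\xi,0,\dots,0)$, with $N$ copies of $\xi$. By
induction on $\ell$, every word $g$ of length $\ell$ satisfies
\[
(g(U,V)\eta)_k=g(u,v)\xi\qquad(\ell<k\leq N-\ell).
\]
Thus at least $N-2d$ coordinates of $p(U,V)\eta$ are equal to
$p(u,v)\xi$. As $\norm{\eta}^2=N$, we get
\[
N\norm{p(U,V)}^2\geq(N-2d)\norm{p(u,v)\xi}^2,
\]
and it remains to take the supremum over $\xi$.
\end{proof}

\section{Finite dimensional representations of $\myA$}

We shall use that multiplication of operators is strongly continuous
on bounded sets, and that the adjoint is strongly continuous on the
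unitary group.

\begin{theor}[Eilers--Exel]\label{main}
The soft torus $\myA$ is RFD for every $\epsilon\geq0$.
\end{theor}
\begin{proof}
For $a\in\myA$, let $\fdnorm{a}$ be the supremum of $\norm{\pi(a)}$
over all finite dimensional representations $\pi$. We show that
$\fdnorm{a}=\norm{a}$. Since $\fdnorm{\,\cdot\,}$ is a seminorm
dominated by the norm, we may assume by density that $a=p(u,v)$ for a
polynomial $p$, say of degree at most $d$. Fix $N>2d$.

Represent $\myA$ faithfully and unitally on a separable Hilbert space
$\HHH$, and choose finite rank projections $P_m$ increasing strongly
to $1$. By the spectral theorem, any unitary $w$ on $\HHH$ can be
written as $e^{ih}$ with $h=h^*$ and $\norm{h}\leq\pi$. The unitaries
\[
w_m=\exp(iP_mhP_m)
\]
commute with $P_m$, and the exponential series shows that they
converge strongly to $w$. Moreover,
\begin{equation}\label{closer}
\norm{w_m-1}=2\sin\frac{\norm{P_mhP_m}}{2}
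\leq2\sin\frac{\norm{h}}{2}=\norm{w-1}.
\end{equation}

Apply this to $u$, $v$ and $c=vuv^*u^*$ to obtain $u_m$, $v_m$ and
$c_m$, and let $(U_m,V_m)$ be the pair associated with
$(u_m,c_mu_m,v_m)$. By Lemma~\ref{identity} and \eqref{closer},
\[
\norm{U_mV_m-V_mU_m}=\norm{c_m-1}\leq\norm{c-1}
=\norm{vu-uv}\leq\epsilon .
\]
Both $U_m$ and $V_m$ commute with the finite rank projection
$Q_m=\diag(P_m,\dots,P_m)$. Their restrictions to its range therefore
define a finite dimensional representation of $\myA$, whence
\[
\norm{p(U_m,V_m)Q_m}\leq\fdnorm{a}.
\]

The triples $(u_m,c_mu_m,v_m)$ converge strongly to $(u,vuv^*,v)$. So
$p(U_m,V_m)Q_m$ converges strongly to $p(U,V)$, where $(U,V)$ is the
pair of Proposition~\ref{recover}. Norm bounds pass to strong limits,
and we conclude that
\[
\sqrt{1-2d/N}\,\norm{a}\leq\norm{p(U,V)}\leq\fdnorm{a}.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

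We close with the two consequences which Eilers and Exel, following
Choi, draw from the theorem.

\begin{corol}
Every soft torus admits a faithful tracial state, and every
$a\in\myA$ with $a^*a\geq aa^*$ is normal.
\end{corol}
\begin{proof}
The representations constructed above are indexed by $N$ and $m$, so
they form a countable separating family $\pi_1,\pi_2,\dots$. With
$\operatorname{tr}$ denoting the normalized trace on matrices,
$\tau=\sum_n2^{-n}\operatorname{tr}\circ\,\pi_n$ is a faithful tracial
state. It vanishes on $a^*a-aa^*$, so this element is zero if it is
positive.
\end{proof}

\end{document}
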